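\documentclass[11pt,oneside]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[a4paper, total={6in, 9.5in}]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\def\R{\mathbb R}
\def\Z{\mathbb Z}
\def\cR{\mathcal R}
\def\cD{\mathcal D}
\def\cW{\mathcal W}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Fourier inequalities with general weights]{Fourier inequalities with general weights and in Morrey-type spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For arbitrary weights and $1<p<q<\infty$, we show that the Heinig--Jurkat--Sampson--Muckenhoupt condition for the inequality $\|u\widehat f\|_{L_q}\lesssim\|vf\|_{L_p}$ is the first member of a hierarchy of weaker sufficient conditions, one for each finite set of scales. Each condition is necessary and sufficient for the inequality to hold under all rearrangements of the weights that respect these scales.

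We also compute, up to a subpolynomial factor, the local norm of the Fourier transform between any two Morrey-type spaces. Finally, we find the exact range of Pitt's inequality with Morrey norms on both sides.
\end{abstract}

\maketitle

\section{Introduction}

Let $\widehat f(y)=\int_{\R^n}f(x)e^{-2\pi i(x,y)}\,dx$ be the Fourier transform of an integrable function $f$. For $0<p<\infty$ and $0\le\lambda\le\frac np$, the Morrey space $M_p^\lambda$ is given by the (quasi-)norm
\[
\|f\|_{M_p^\lambda}=\sup_{x\in\R^n,\ r>0}r^{-\lambda}\|f\|_{L_p(B_r(x))}.
\]
This paper is about Fourier inequalities in spaces that are not rearrangement invariant. The two basic examples are the Morrey spaces and the weighted Lebesgue spaces. For the latter, the question is Muckenhoupt's problem of describing the weights for which
\begin{equation}\label{weighted}
\|u\widehat f\|_{L_q}\le C\|vf\|_{L_p}.
\end{equation}

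Let us first recall what is known. For $1<p\le q<\infty$, Heinig \cite{He}, Jurkat and Sampson \cite{JS}, and Muckenhoupt \cite{Mu} proved that \eqref{weighted} follows from
\begin{equation}\label{classical}
\sup_{|E||F|\le1}\|1/v\|_{L_{p'}(E)}\|u\|_{L_q(F)}<\infty;
\end{equation}
see also \cite{BH}. Saucedo and Tikhonov \cite{ST} characterized \eqref{weighted} for radially monotone weights and all exponents. They also showed that, between rearrangement invariant spaces, the interpolation method of Jodeit and Torchinsky \cite{JT} gives every Fourier inequality. For necessary conditions, and for other classes of weights, see \cite{AH,Be,DGT,NT}.

Condition \eqref{classical} depends only on the distribution functions of the weights, whereas a Morrey norm also records how a function is spread among balls. Debernardi Pinos, Nursultanov, and Tikhonov \cite{DNT} showed that this information improves the Lorentz space estimates for $\|\widehat f\|_{M_p^\lambda}$. Our aim is to find out exactly what such information yields for general weights and spaces.

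Let $E(r)$ be the union of the dyadic cubes of side $r$ that meet $E$, and put
\begin{equation}\label{size}
|E|_{r,R}=\sup\big\{|E(r)\cap Q|:\ Q\text{ is a dyadic cube of side }R\big\}.
\end{equation}
Here $E(0)=E$, and the only cube of infinite side is $\R^n$. Fix dyadic scales $0=r_0<r_1<\dots<r_k=\infty$, and call $(E,F)$ a \emph{dual pair} if
\begin{equation}\label{dual}
|E|_{r_{j-1},r_j}\,|F|_{1/r_j,1/r_{j-1}}\le1,\qquad j=1,\dots,k.
\end{equation}
Our main result (Theorem~\ref{main}) is that, for $1<p<q<\infty$ and arbitrary weights, \eqref{weighted} follows from
\begin{equation}\label{new}
\sup_{(E,F)\text{ dual}}\|1/v\|_{L_{p'}(E)}\|u\|_{L_q(F)}<\infty.
\end{equation}
For $k=1$ this is \eqref{classical}, and each additional scale reduces the family of test sets. Conversely, \eqref{new} is necessary for \eqref{weighted} to hold uniformly under all rearrangements of $v$ and $u$ that preserve the grids of sides $r_j$ and $1/r_j$, respectively. As an application, we characterize \eqref{weighted} for a class of non-monotone weights with singularities on a lattice, for which \eqref{classical} may fail (Corollary~\ref{periodic}).

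For arbitrary Banach function lattices $X$ and $Y$ we prove a corresponding two-sided estimate with a logarithmic loss (Theorem~\ref{general}). For Morrey-type spaces the rearrangements can be removed from it. The norm of the Fourier transform from $X$ on a cube of side $R_1$ to $Y$ on a cube of side $R_2$ is then
\begin{equation}\label{formula}
(R_1R_2)^{o(1)}\max_{I\cap J=\emptyset}\frac{|E_I|^{1/2}\,\|\chi_{F_J}\|_Y}{|F_J|^{1/2}\,\|\chi_{E_I}\|_X},
\end{equation}
where $E_I$ and $F_J$ are the sets on which prescribed binary digits vanish (Corollary~\ref{morreytype}). Thus, apart from limiting cases, Fourier inequalities between Morrey, generalized Morrey, Bourgain--Morrey, and amalgam spaces and their associates reduce to computing norms of explicit characteristic functions.

For the classical Morrey spaces we also settle the limiting cases. In \cite{DNT}, Pitt's inequality was obtained with a Morrey norm on the left and a Lebesgue norm on the right. For two Morrey norms, only counterexamples were given there. Let $1\le p<\infty$, $0<q<\infty$, $0<\lambda\le\frac np$, and $0<\nu<\frac nq$. We prove that
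\begin{equation}\label{pitt}
\big\||y|^{-\delta}\widehat f\,\big\|_{M_q^\nu}\lesssim\big\||x|^\gamma f\big\|_{M_p^\lambda}
\end{equation}
holds if and only if, with $s'=\max\{q,2\}$,
\begin{equation}\label{pittcond}
0\le\delta<\frac nq-\nu,\qquad
\gamma=\delta+\frac n{p'}-\frac nq+\nu+\lambda,\qquad
\gamma>\max\Big\{\frac{\lambda p}s,\ \lambda+\frac ns-\frac np\Big\}.
\end{equation}

The proofs treat different ranges of scales as different variables, and they build on several known ideas. The digit factorization in Lemma~\ref{transfer} is that of Cooley and Tukey \cite{CT}. Lemma~\ref{ltwo} is a weighted relative of the Hausdorff--Young inequalities for mixed norms \cite{BP} and amalgams \cite{Ho}. Its induction over pairs of reciprocal cubes follows the work of Dyatlov and Jin on the fractal uncertainty principle \cite{DJ1,DJ2}; see also \cite{BF}. The use of $p<q$ through partitions into sets of equal measure comes from Christ and Kiselev \cite{CK}. Decompositions into sets with regular branching are standard in fractal geometry, see \cite{KS}.

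The paper is organized as follows. Section~\ref{spaces} contains the definitions, and Section~\ref{tools} three lemmas on a finite model of the Fourier transform. General weights are treated in Section~\ref{weights}, Morrey-type spaces in Section~\ref{lattices}, and Pitt's inequality in Section~\ref{secpitt}. Appendix~\ref{diag} shows that Theorem~\ref{main} does not extend to $p=q$.

We write $A\lesssim B$ if $A\le CB$ with $C$ depending only on the fixed parameters, and $A\asymp B$ if also $B\lesssim A$. Fourier inequalities are stated for integrable functions. Sets and maps are understood modulo null sets, so two sets meet if their intersection has positive measure.

\section{Function spaces and rearrangements}\label{spaces}

\subsection{Chains of scales}
For $r\in2^{\Z}$, let $\cD_r$ be the family of cubes $r(z+[0,1)^n)$, $z\in\Z^n$. A \emph{chain} is a sequence $\cR=(r_0<\dots<r_k)$ in $2^\Z\cup\{0,\infty\}$ with $k\ge1$. It is \emph{global} if $r_0=0$ and $r_k=\infty$, and \emph{finite} if $r_0>0$ and $r_k<\infty$. The chain of reciprocals is denoted by $\cR^{-1}$. For sets of positive measure we put
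\[
\Theta(E,F)=\Theta_\cR(E,F)=\prod_{j=1}^k\max\big\{1,\ |E|_{r_{j-1},r_j}|F|_{1/r_j,1/r_{j-1}}\big\}^{-1/2}.
\]
The pair $(E,F)$ is \emph{$\cR$-dual} if $\Theta(E,F)=1$, in agreement with \eqref{dual}. Since $|E|_{r,R}\le\rho^{-n}|E|_{r,\rho}|E|_{\rho,R}$ for $r<\rho<R$, a dual pair remains dual when an intermediate scale is deleted.

An \emph{$\cR$-rearrangement} is a measure preserving bijection of $\R^n$ that permutes the cubes of $\cD_{r_j}$ whenever $0<r_j<\infty$. Below, $\pi$ is an $\cR$-rearrangement and $\tau$ is an $\cR^{-1}$-rearrangement. Clearly $\Theta(\pi E,\tau F)=\Theta(E,F)$.

\subsection{Morrey-type spaces}
By a \emph{function lattice} we mean a Banach space $X\subset L_1^{\rm loc}(\R^n)$ that is an ideal with monotone norm, has the Fatou property, and contains the characteristic functions of balls. Its associate space is denoted by $X'$. Recall that $X''=X$; see \cite{LT}.

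We say that $X$ is \emph{of Morrey type} if there is $c_X$ such that
\begin{equation}\label{type}
\|f\circ\pi\|_X\le b^{c_X}\|f\|_X,\qquad b=2,4,8,\dots,
\end{equation}
for every measure preserving bijection $\pi$ that permutes the cubes of $\cD_{b^j}$ for all $j\in\Z$. In this case $X'$ also satisfies \eqref{type}.

Such a map, as well as its inverse, takes every ball into a union of $O(b^n)$ balls of the same radius. Hence the Morrey spaces $M_p^\lambda$ and the spaces $M_{p,q}^\lambda$ and $M_{p,q}^u$ of \cite{DNT} are of Morrey type for $p,q\ge1$. So are rearrangement invariant spaces, amalgams, and Bourgain--Morrey spaces in the Banach range.

\section{Properties of the Fourier transform on a finite chain}\label{tools}

In this section $\cR$ is a finite chain, $Q\in\cD_{r_k}$, and $P\in\cD_{1/r_0}$. Translating $Q$ or $P$ multiplies the Fourier kernel by unimodular functions of $x$ and of $y$. So we may take $Q=[0,r_k)^n$ and $P=[0,1/r_0)^n$. Put $b_j=r_j/r_{j-1}$ and $2^{d_j}=b_j^n$.

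For $E\subset Q$, let $N_j(E)$ be the largest number of cubes of side $r_{j-1}$ that meet $E$ and lie in one cube of side $r_j$. For $F\subset P$, define $N_j'(F)$ in the same way with the sides $1/r_j$ and $1/r_{j-1}$. Then
\[
|E|_{r_{j-1},r_j}|F|_{1/r_j,1/r_{j-1}}=2^{-d_j}N_j(E)N_j'(F).
\]

\subsection{Separation of scales}
Expand $x\in Q$ and $y\in P$ as
\[
x=x_0+\sum_{j=1}^kr_{j-1}x_j,\qquad y=\sum_{j=1}^k\frac{y_j}{r_j}+y_{k+1},
\]
where $x_j,y_j\in\{0,\dots,b_j-1\}^n$ for $1\le j\le k$, $x_0\in[0,r_0)^n$, and $y_{k+1}\in[0,1/r_k)^n$. We regard $x_j$ and $y_j$ as elements of the group $(\Z/b_j\Z)^n$, and define
\[
W(x,y)=\prod_{j=1}^ke^{-2\pi i(x_j,y_j)/b_j},\qquad \cW f(y)=\int_Qf(x)W(x,y)\,dx.
\]

\begin{lemma}\label{transfer}
There are functions $0\le\varphi_l\le1$ and numbers $c_l\ge0$ with $\sum_lc_l\le e^{2\pi n(k+1)}$ such that, for every $f\in L_1(Q)$,
\[
|\widehat f|\le\sum_lc_l|\cW(\varphi_lf)|\quad\text{and}\quad|\cW f|\le\sum_lc_l|\widehat{\varphi_lf}|\qquad\text{on }P.
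\]
\end{lemma}

\begin{proof}
The number $(r_{i-1}x_i,y_j/r_j)$ is an integer for $i>j$. Therefore
\[
(x,y)\equiv\sum_{j=1}^k\frac{(x_j,y_j)}{b_j}+\sum_{j=0}^k(\xi_j,\eta_j)\pmod1,
\]
where $\xi_0=x_0/r_0$, $\xi_j=x_j/b_j$, and $\eta_j$ is the fractional part of $r_jy$. The vectors $\xi=(\xi_j)$ and $\eta=(\eta_j)$ lie in $[0,1]^{n(k+1)}$. The first depends only on $x$, and the second only on $y$. It remains to expand $e^{\mp2\pi i(\xi,\eta)}=\sum_l\frac{(\mp2\pi i)^{|l|}}{l!}\xi^l\eta^l$ over multi-indices $l$ and to take $\varphi_l=\xi^l$.
\end{proof}

\subsection{An $L_2$ estimate}
For finite absolutely continuous measures $\sigma$ on $Q$ and $\omega$ on $P$, write
\[
B(f,g)=\iint f(x)g(y)W(x,y)\,d\sigma(x)\,d\omega(y).
\]
We discard the cubes of $\cD_{r_0}$ of $\sigma$-measure zero and the cubes of $\cD_{1/r_k}$ of $\omega$-measure zero. Let $Q_j(x)\in\cD_{r_j}$ contain $x$ and let $P_j(y)\in\cD_{1/r_j}$ contain $y$. Set
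\[
\alpha_j(x)=\log_2\frac{\sigma(Q_j(x))}{\sigma(Q_{j-1}(x))},\qquad
\beta_j(y)=\log_2\frac{\omega(P_{j-1}(y))}{\omega(P_j(y))}.
\]
At most $2^t$ disjoint subcubes can each carry a proportion $2^{-t}$ or more of the measure of a cube. Hence
\begin{equation}\label{branch}
N_j(G)\le2^{\sup_G\alpha_j},\qquad N_j'(H)\le2^{\sup_H\beta_j}.
\end{equation}
Lower bounds for $\alpha_j$ and $\beta_j$, on the other hand, force cancellation.

\begin{lemma}\label{ltwo}
Let $\sigma$ and $\omega$ be probability measures. Suppose that $\alpha_j\ge s_j$ on $G$ and $\beta_j\ge t_j$ on $H$ for all $j$. If $|f|\le\chi_G$ and $|g|\le\chi_H$, then
\[
|B(f,g)|\le\sigma(G)^{1/2}\omega(H)^{1/2}\prod_{j=1}^k2^{-(s_j+t_j-d_j)_+/2}.
\]
\end{lemma}

\begin{proof}
All sums below run over cubes that meet $G$ or $H$, respectively. For $S\in\cD_{r_j}$ and $T\in\cD_{1/r_j}$ put
\[
\Phi_j(S,T)=\int_Sf(x)\prod_{l=1}^je^{-2\pi i(x_l,y_l)/b_l}\,d\sigma(x),\qquad y\in T.
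\]
This does not depend on the choice of $y\in T$. Let
\[
I_j=\sum_{S,T}\frac{\omega(T)}{\sigma(S)}|\Phi_j(S,T)|^2.
\]
By the Cauchy--Schwarz inequality, $I_0\le\sigma(G)$ and $|B(f,g)|^2\le\omega(H)I_k$.

Fix $S\in\cD_{r_j}$ and $T'\in\cD_{1/r_{j-1}}$. The subcubes $S'\subset S$ of side $r_{j-1}$ are labeled by $x_j$, and the subcubes $T\subset T'$ of side $1/r_j$ by $y_j$. We have
\[
\Phi_j(S,T)=\sum_{S'\subset S}e^{-2\pi i(x_j,y_j)/b_j}\Phi_{j-1}(S',T').
\]
The Cauchy--Schwarz inequality gives $|\Phi_j(S,T)|^2/\sigma(S)\le\sum_{S'}|\Phi_{j-1}(S',T')|^2/\sigma(S')$, whence $I_j\le I_{j-1}$. Plancherel's identity on $(\Z/b_j\Z)^n$ gives
\[
\sum_{T\subset T'}|\Phi_j(S,T)|^2\le2^{d_j}\sum_{S'\subset S}|\Phi_{j-1}(S',T')|^2.
\]
Since $\omega(T)\le2^{-t_j}\omega(T')$ and $\sigma(S')\le2^{-s_j}\sigma(S)$, this yields $I_j\le2^{d_j-s_j-t_j}I_{j-1}$. For each $j$ we use the better of the two estimates.
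\end{proof}

\subsection{Extremal functions}
A rearrangement $\pi$ is \emph{simple} if it is the identity outside $Q$ and a translation on each cube of $\cD_{r_0}$. A nonempty union $E^*\subset Q$ of cubes of $\cD_{r_0}$ is \emph{uniform of type $(s_j)$} if every cube of $\cD_{r_j}$ meeting $E^*$ contains exactly $2^{s_j}$ cubes of $\cD_{r_{j-1}}$ meeting $E^*$. If $N_j(E)\le2^{s_j}$ for all $j$, then $E\subset\pi(E^*)$ for some simple $\pi$. To see this, match the subcubes level by level, starting from $Q$. The same notions and remark apply to $P$ and $\cR^{-1}$.

Given $E\subset Q$ and $F\subset P$, round $N_j(E)$ and $N_j'(F)$ up to powers of two, $2^{s_j}$ and $2^{t_j}$. If $s_j+t_j<d_j$, increase $s_j$ until equality holds. We obtain integers $0\le s_j,t_j\le d_j$ such that
\begin{equation}\label{round}
N_j(E)\le2^{s_j},\quad N_j'(F)\le2^{t_j},\quad s_j+t_j\ge d_j,\quad
\prod_{j=1}^k2^{-(s_j+t_j-d_j)/2}\ge2^{-k}\Theta(E,F).
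\end{equation}

\begin{lemma}\label{lower}
Let $E\subset Q$ and $F\subset P$, and let $f,g\ge0$ be locally integrable. There are simple rearrangements $\pi,\tau$ and a function $h$ with $|h|\le\chi_Q\,(f\circ\pi)$ such that
\[
\int_P|\widehat h|\,(g\circ\tau)\ge C^{-k}\,\Theta(E,F)\int_Ef\int_Fg,\qquad C=C(n).
\]
\end{lemma}

\begin{proof}
Take $s_j,t_j$ as in \eqref{round}. The $2$-group $(\Z/b_j\Z)^n$ has subgroups $V_j\subset U_j$ of orders $2^{d_j-t_j}$ and $2^{s_j}$. With $V_j^\perp$ denoting the annihilator, the sets
\[
E^*=\{x\in Q:x_j\in U_j,\ 1\le j\le k\},\qquad F^*=\{y\in P:y_j\in V_j^\perp,\ 1\le j\le k\}
\]
are uniform of types $(s_j)$ and $(t_j)$. Choose simple $\pi,\tau$ with $E\subset\pi(E^*)$ and $F\subset\tau(F^*)$.

The cosets of $\prod V_j$ in $\prod U_j$ divide $E^*$ into $N=\prod2^{s_j+t_j-d_j}$ sets $S$. For $y\in F^*$, the function $W(\cdot,y)$ is constant on each of them. Let $h_0=\sum_S\varepsilon_S\chi_S\,(f\circ\pi)$, with independent random signs $\varepsilon_S$. By Khintchine's inequality, for $y\in F^*$,
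\[
\mathbb E|\cW h_0(y)|\ge\frac12\Big(\sum_S\Big(\int_Sf\circ\pi\Big)^2\Big)^{1/2}\ge\frac1{2\sqrt N}\int_Ef.
\]
Integrate against $g\circ\tau$ over $F^*$, and fix signs for which the integral is at least its mean. By \eqref{round} and Lemma~\ref{transfer}, one of the functions $h=\varphi_lh_0$ has the required property.
\end{proof}

\section{Fourier inequalities with general weights}\label{weights}

\subsection{Main result}
The weights are arbitrary measurable functions with $0\le u<\infty$ and $0<v\le\infty$. We denote by $C(u,v)$ the best constant in \eqref{weighted}.

\begin{theorem}\label{main}
Let $1<p<q<\infty$, let $\cR=(r_0,\dots,r_k)$ be a global chain, and put
\[
A_\cR(u,v)=\sup\big\{\|1/v\|_{L_{p'}(E)}\|u\|_{L_q(F)}:\ (E,F)\text{ is $\cR$-dual}\big\}.
\]
Then
\[
C(u,v)\le\sup_{\pi,\tau}C(u\circ\tau,v\circ\pi)\asymp A_\cR(u,v),
\]
where $\pi$ and $\tau$ run over all $\cR$- and $\cR^{-1}$-rearrangements. The constants depend only on $n,k,p,q$.
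\end{theorem}

\begin{corollary}\label{convex}
Let $p,q,\cR$ be as above. Let $X$ be a $p$-concave and $Y$ a $q$-convex function lattice, both with constant $1$. Then
\[
\sup_{\pi,\tau}\ \sup_{\|f\|_X\le1}\big\|\widehat{f\circ\pi}\circ\tau\big\|_Y\asymp\sup_{(E,F)\ \cR\text{-dual}}\|\chi_E\|_{X'}\|\chi_F\|_Y.
\]
\end{corollary}

\begin{remark}
(i) The constants depend on the number of scales but not on their position. The chain may therefore be chosen to suit the weights.

(ii) Corollary~\ref{convex} covers weighted Morrey targets, $\|g\|_Y=\|ug\|_{M_q^\nu}$.

(iii) We do not claim that \eqref{new} is necessary for an individual pair of weights. The theorem says that, up to a constant, $A_\cR$ is the smallest upper bound for $C(u,v)$ that is invariant under the rearrangements above.
\end{remark}

The main step is the following restricted estimate, stated in the notation of Section~\ref{tools}.

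\begin{proposition}\label{restricted}
Let $\cR$ be a finite chain, and let $a,b>0$ satisfy $a+b<1$. Suppose that $\sigma(E)^a\omega(F)^b\le A$ for all dual pairs with $E\subset Q$ and $F\subset P$. Then
\begin{equation}\label{rwt}
|B(f,g)|\le K\sigma(G)^{1-a}\omega(H)^{1-b}\qquad\text{whenever }|f|\le\chi_G,\ |g|\le\chi_H,
\end{equation}
with $K\le C(k,a,b)A$.
\end{proposition}

\begin{proof}
Let $K$ be the best constant in \eqref{rwt}. It is at most $\sigma(Q)^a\omega(P)^b$, and we may assume $K>0$. Choose $f,g,G,H$ for which the ratio is at least $K/2$. Restrict $\sigma$ to $G$ and $\omega$ to $H$, and normalize both. The hypothesis and \eqref{rwt} remain true with $A$ and $K$ multiplied by the same number $\sigma(G)^{-a}\omega(H)^{-b}$. Thus we may assume that $\sigma$ and $\omega$ are probability measures, that \eqref{rwt} holds, and that
\[
|B(f,g)|\ge K/2\qquad\text{for some }|f|,|g|\le1.
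\]
In particular, $K\le2$. The functions $\alpha_j,\beta_j$ below refer to these normalized measures.

\emph{Step 1: localization.} Let $m\ge2$ be an integer, and divide the real line into the intervals
\begin{equation}\label{intervals}
(-\infty,0],\ (0,1],\ \dots,\ (m-1,m],\ (m,\infty).
\end{equation}
We claim that there are sets $G,H$ such that each function $\Delta_j(x,y)=\alpha_j(x)+\beta_j(y)-d_j$ maps $G\times H$ into one of these intervals, and
\begin{equation}\label{big}
|B(f\chi_G,g\chi_H)|\ge m^{-C_0}K,\qquad C_0=C_0(k,a,b).
\end{equation}

We treat $j=1,\dots,k$ in turn. Suppose that $\Delta_1,\dots,\Delta_{j-1}$ have the required property on $G\times H$, and that $|B(f\chi_G,g\chi_H)|\ge\varepsilon K$. Initially $G=Q$, $H=P$, and $\varepsilon=\frac12$. Put
\[
\eta=1-a-b,\qquad L=\big\lceil(4(m+1)/\varepsilon)^{1/\eta}\big\rceil.
\]
Since $\sigma$ has no atoms, we can divide $Q$ into sets $S_1,\dots,S_L$ of measure $1/L$ with $\sup_{S_i}\alpha_j\le\inf_{S_{i+1}}\alpha_j$. Divide $P$ into $T_1,\dots,T_L$ in the same way, using $\omega$ and $\beta_j$.

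Call $(i,i')$ bad if, for some $t\in\{0,\dots,m\}$, the function $\Delta_j$ takes both a value $\le t$ and a value $>t$ on $S_i\times T_{i'}$. By the ordering of the sets, each $t$ produces at most one bad pair on each diagonal $i-i'=\mathrm{const}$. So there are at most $2L(m+1)$ bad pairs. By \eqref{rwt}, their total contribution to $B(f\chi_G,g\chi_H)$ is at most
\[
2L(m+1)\cdot KL^{-(2-a-b)}=2(m+1)L^{-\eta}K\le\varepsilon K/2.
\]
Hence some pair that is not bad contributes at least $\varepsilon K/(2L^2)$ in modulus. We replace $G$, $H$, and $\varepsilon$ by $G\cap S_i$, $H\cap T_{i'}$, and $\varepsilon/(2L^2)$. After $k$ steps $\varepsilon$ is still bounded below by a fixed negative power of $m$, which proves the claim.

\emph{Step 2: cancellation.} Let $\ell_j$ be the positive part of the left endpoint of the interval in \eqref{intervals} that contains $\Delta_j(G\times H)$, and put $\ell=\sum_j\ell_j$. Lemma~\ref{ltwo}, with $s_j=\inf_G\alpha_j$ and $t_j=\inf_H\beta_j$, and \eqref{big} give
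\begin{equation}\label{excess}
2^{\ell/2}\le m^{C_0}/K.
\end{equation}
Now let $m$ be the least integer $\ge2$ with $2^{m/2}>m^{C_0}/K$. Then $m\lesssim\log(4/K)$ and $\ell<m$. So the interval $(m,\infty)$ does not occur, and \eqref{branch} gives
\[
N_j(G)N_j'(H)\le2^{d_j+\ell_j+1},\qquad j=1,\dots,k.
\]

\emph{Step 3: testing.} In each cube of side $r_j$, color the subcubes of side $r_{j-1}$ that meet $G$, using each color at most $\lfloor2^{d_j}/N_j'(H)\rfloor$ times. As $N_j'(H)\le2^{d_j}$, this number is at least $2^{d_j-1}/N_j'(H)$. Hence $2^{\ell_j+2}$ colors suffice. Sorting the points of $G$ by their $k$ colors, we split $G$ into at most $4^k2^\ell$ sets, each forming a dual pair with $H$. We could equally well split $H$. Therefore, with $c=\min\{a,b\}<\frac12$,
\[
\sigma(G)^a\omega(H)^b\le(4^k2^\ell)^cA\lesssim m^{C_0}K^{-2c}A,
\]
by \eqref{excess}. On the other hand, \eqref{rwt} and \eqref{big} show that $\sigma(G)^{1-a}\omega(H)^{1-b}\ge m^{-C_0}$. So both $\sigma(G)$ and $\omega(H)$ are bounded below by a fixed negative power of $m$. We conclude that
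\[
A\gtrsim\frac{K^{2c}}{\log^{C_1}(4/K)}\gtrsim K,
\]
because $2c<1$ and $K\le2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Put $A=A_\cR(u,v)$, $d\sigma=v^{-p'}dx$, and $d\omega=u^qdy$. Since $A$ is invariant under the rearrangements, the upper estimate reduces to $C(u,v)\lesssim A$.

By truncation and Fatou's lemma we may assume that $u$ and $1/v$ are bounded and have bounded supports. We may also assume that each support lies in one orthant. Replace $r_0$ by a small and $r_k$ by a large power of two. This gives a finite chain $\cR'$ and cubes $Q,P$ as in Section~\ref{tools} that carry $\sigma$ and $\omega$. Every $\cR'$-dual pair of subsets of $Q$ and $P$ is $\cR$-dual. By Lemma~\ref{transfer}, it suffices to show that $Th=\cW(hv^{-p'})$ maps $L_p(\sigma)$ to $L_q(\omega)$ with norm $\lesssim A$.

Since $p<q$, we can choose $\theta$ with $\frac1{p'}+\frac1q<\theta<1$. Define $p_0'=\theta p'$ and $q_0=\theta q$. Proposition~\ref{restricted} applies with $a=1/p_0'$, $b=1/q_0$, and $A^{1/\theta}$ in place of $A$. It shows that $T:L_{p_0,1}(\sigma)\to L_{q_0,\infty}(\omega)$ with norm $\lesssim A^{1/\theta}$. Also, $T:L_1(\sigma)\to L_\infty(\omega)$ with norm at most $1$. Real interpolation \cite[Theorem 5.3.1]{BL} gives $T:L_p(\sigma)\to L_{q,p}(\omega)\hookrightarrow L_q(\omega)$ with norm $\lesssim A$.

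For the lower estimate, let $(E,F)$ be an $\cR$-dual pair of compact sets. Then $|E(r)\setminus E|\to0$ as $r\to0$, and likewise for $F$. Hence $\Theta_{\cR'}(E,F)\ge\frac12$ once the first scale of $\cR'$ is small enough and the last is large enough. Given locally integrable $f,g\ge0$, apply Lemma~\ref{lower} to the parts of $E$ and $F$ in the orthants that carry the largest integrals. We get $\pi$, $\tau$, and an integrable $h$ such that
\begin{equation}\label{globallower}
|h|\le f\circ\pi,\qquad\int|\widehat h|\,(g\circ\tau)\gtrsim\int_Ef\int_Fg.
\end{equation}
By inner regularity, $A$ is the supremum over compact dual pairs on which $1/v$ and $u$ are bounded. For such a pair take $f=v^{-p'}\chi_E$ and $g=u^q\chi_F$. Then \eqref{globallower} and H\"older's inequality give
\[
\sigma(E)\omega(F)\lesssim C(u\circ\tau,v\circ\pi)\,\sigma(E)^{1/p}\omega(F)^{1/q'},
\]
which is the required estimate.
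\end{proof}

\begin{proof}[Proof of Corollary~\ref{convex}]
The lower estimate follows from \eqref{globallower} by taking suprema over the unit balls of $X$ and $Y'$, and then over compact dual pairs.

Denote the right-hand side by $A$. The space $X'$ is $p'$-convex \cite[Proposition 1.d.4]{LT}. Duality for the concavifications of $Y$ and $X'$ gives families of weights $u$ and $w$ with
\[
\|h\|_Y=\sup_u\|uh\|_{L_q},\qquad\|h\|_{X'}=\sup_w\|wh\|_{L_{p'}}.
\]
For these weights $A_\cR(u,1/w)\le A$. The dual form of Theorem~\ref{main} gives $\|w\widehat g\|_{L_{p'}}\lesssim A\|g/u\|_{L_{q'}}$, and hence $\|\widehat g\|_{X'}\lesssim A\|g/u\|_{L_{q'}}$. Dualizing again, we get $\|u\widehat f\|_{L_q}\lesssim A\|f\|_X$. Now take the supremum over $u$.
\end{proof}

\subsection{The case of weights with singularities on a lattice}
In this subsection $|\cdot|$ is the maximum norm and $[x]$ is the point of $\Z^n$ nearest to $x$. Put
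\[
\Gamma(s,t)=\{x\in\R^n:\ |x-[x]|<s,\ |[x]|<t\}.
\]

\begin{corollary}\label{periodic}
Let $1<p<q<\infty$. Suppose that each of $u(x)$ and $1/v(x)$ is a function of $|x-[x]|$ and $|[x]|$, nonincreasing in both. Then
\[
C(u,v)\asymp\sup_{0<s\le1\le t}\|1/v\|_{L_{p'}(\Gamma(s,t))}\|u\|_{L_q(\Gamma(1/t,1/s))}.
\]
\end{corollary}

\begin{proof}
Let $\sigma$ and $\omega$ be as before. By monotonicity, $\sigma(\Gamma(2s,2t))\lesssim\sigma(\Gamma(s,t))$ for all $s,t>0$, and the same holds for $\omega$.

Let $(E,F)$ be dual for $\cR=(0,1,\infty)$, and write $|E|_{0,1}=s^n$ and $|E|_{1,\infty}=t^n$. The set $E$ meets at most $(2t)^n$ unit cubes centered on $\Z^n$, each in measure at most $(2s)^n$. Hence $\sigma(E)\le\sigma(\Gamma(s,2t))$. Since $|F|_{0,1}\le t^{-n}$ and $|F|_{1,\infty}\le s^{-n}$, we also have $\omega(F)\le\omega(\Gamma(1/t,2/s))$. Theorem~\ref{main} gives the upper estimate.

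If $x\in\Gamma(cs,ct)$ and $y\in\Gamma(c/t,c/s)$, then $(x,y)$ is within $3nc^2$ of the integer $([x],[y])$. Thus $\cos2\pi(x,y)\ge\frac12$ for small $c=c(n)$. Testing \eqref{weighted} on truncations of $v^{-p'}\chi_{\Gamma(cs,ct)}$ gives the lower estimate.
\end{proof}

For example, if $1<p<2$ and $0<\alpha,\beta<\frac n{p'}$, we obtain
\[
\big\|\dist(y,\Z^n)^{-\alpha}(1+|y|)^{-\beta}\widehat f\,\big\|_{L_{p'}}\lesssim\big\|\dist(x,\Z^n)^{\beta}(1+|x|)^{\alpha}f\big\|_{L_p}.
\]
Here the decreasing rearrangement of $u$ (if $\alpha\ge\beta$) or of $1/v$ (if $\alpha\le\beta$) is identically infinite. So \eqref{classical} fails for all these weights.

\section{Fourier inequalities in Morrey-type spaces}\label{lattices}

The next result requires no convexity assumptions. In particular, it applies to weighted Lebesgue spaces with $q\le p$.

\begin{theorem}\label{general}
Let $X,Y$ be function lattices, let $\cR,Q,P$ be as in Section~\ref{tools}, and put $D=\prod_j(1+d_j)$. Define
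\[
\mathcal T=\sup_{E\subset Q,\ F\subset P}\Theta(E,F)\|\chi_E\|_{X'}\|\chi_F\|_Y,\qquad
\mathcal N=\sup\big\|\chi_P\,(\widehat{f\circ\pi}\circ\tau)\big\|_Y.
\]
The last supremum is over simple $\pi,\tau$ and over $f$ supported in $Q$ with $\|f\|_X\le1$. Then
\[
C^{-k}\mathcal T\le\mathcal N\le C^kD^5\mathcal T,\qquad C=C(n).
\]
\end{theorem}

To state \eqref{formula} precisely, let $Q=[0,2^{m_1})^n$ and $P=[0,2^{-m_0})^n$, with $M=m_1-m_0\ge2$. Let $I,J\subset\{1,\dots,n\}\times\{m_0,\dots,m_1-1\}$. The set $E_I$ consists of those $x\in Q$ whose $i$th coordinate has binary digit $0$ in the place $2^m$ for all $(i,m)\in I$. The set $F_J$ consists of those $y\in P$ whose $i$th coordinate has digit $0$ in the place $2^{-m-1}$ for all $(i,m)\in J$.

\begin{corollary}\label{morreytype}
Let $X$ and $Y$ be of Morrey type. The norm of the operator $f\mapsto\chi_P\widehat{\chi_Qf}$ from $X$ to $Y$ agrees with
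\[
\max_{I\cap J=\emptyset}\frac{|E_I|^{1/2}\,\|\chi_{F_J}\|_Y}{|F_J|^{1/2}\,\|\chi_{E_I}\|_X}
\]
up to a factor $\exp(C\sqrt{M\log M})$ in either direction, where $C=C(n,c_X,c_Y)$.
\end{corollary}

\begin{remark}
Summing over dyadic annuli, we see that Corollary~\ref{morreytype} determines, up to its boundary, the set of $\gamma,\delta\ge0$ for which $\|(1+|y|)^{-\delta}\widehat f\|_Y\lesssim\|(1+|x|)^\gamma f\|_X$. It does not decide the boundary cases.
\end{remark}

\begin{proof}[Proof of Theorem~\ref{general}]
The lower estimate follows from Lemma~\ref{lower}. For the upper one, let $f\in L_1(Q)$ and $g\in L_1(P)$, and put
\[
\Lambda(f,g)=\sup_{E,F}\Theta(E,F)\int_E|f|\int_F|g|.
\]
This quantity is monotone in $|f|$ and $|g|$, is invariant under simple rearrangements, and is at most $\mathcal T\|f\|_X\|g\|_{Y'}$. By Lemma~\ref{transfer}, it is enough to prove
\begin{equation}\label{domination}
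\Big|\int_Pg\,\cW f\Big|\le(2^{k+1}D^5+2)\Lambda(f,g).
\end{equation}

Let $\sigma$ be the probability measure proportional to $|f|\,dx$. Divide $Q$ into at most $D$ sets $G$, on each of which all the integers $s_j=\min\{\lfloor\alpha_j\rfloor,d_j\}$ are constant. Then $\alpha_j\ge s_j$ on $G$. Also $N_j(G)\le2^{s_j+1}$, by \eqref{branch} or by the trivial bound $2^{d_j}$. Select the sets with $\sigma(G)\ge1/(2D)$. The rest of $f$ has at most half of the $L_1$ norm, and we repeat the construction for it, with its own measure $\sigma$.

After at most $d=\sum_jd_j\le D$ rounds we obtain $f=\sum_Gf\chi_G+f_0$, with at most $D^2$ disjoint sets $G$ and $\|f_0\|_{L_1}\le2^{-d}\|f\|_{L_1}$. Decompose $g=\sum_Hg\chi_H+g_0$ in the same way. For each pair $(G,H)$, apply Lemma~\ref{ltwo} with the measures that produced it. This gives
\[
\Big|\int_Hg\,\cW(f\chi_G)\Big|\le\frac{2^k\Theta(G,H)}{\sigma(G)^{1/2}\omega(H)^{1/2}}\int_G|f|\int_H|g|\le2^{k+1}D\,\Lambda(f,g).
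\]
The terms containing $f_0$ or $g_0$ add up to at most $2^{1-d}\|f\|_{L_1}\|g\|_{L_1}$. This is at most $2\Lambda(f,g)$, since $\Theta(Q,P)=2^{-d/2}$. Thus \eqref{domination} holds.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{morreytype}]
Let $\ell=\lceil\sqrt{M\log M}\,\rceil$ and $b=2^\ell$. Let $\cR$ consist of $2^{m_0}$, $2^{m_1}$, and the powers of $b$ between them. Then $k\le M/\ell+2$ and $D\le(1+n\ell)^k$. So any fixed power of $2^k$, $D$, or $b$ is an admissible loss.

Simple rearrangements permute the cubes of $\cD_{b^j}$ for all $j\in\Z$. By \eqref{type} and Theorem~\ref{general}, the norm in question therefore agrees with $\mathcal T$ up to an admissible factor.

For disjoint $I,J$, the sets $E_I,F_J$ are uniform and $\Theta(E_I,F_J)=(|E_I||F_J|)^{-1/2}$. Given arbitrary $E,F$, take $s_j,t_j$ as in \eqref{round}. There are $d_j$ positions $(i,m)$ with $r_{j-1}\le2^m<r_j$. Assign $d_j-s_j$ of them to $I$ and $d_j-t_j$ others to $J$. Then $E\subset\pi(E_I)$ and $F\subset\tau(F_J)$ for some simple $\pi,\tau$, and $\Theta(E,F)\le2^k\Theta(E_I,F_J)$. Hence $\mathcal T$ agrees, up to an admissible factor, with
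\[
\max_{I\cap J=\emptyset}\ (|E_I||F_J|)^{-1/2}\|\chi_{E_I}\|_{X'}\|\chi_{F_J}\|_Y.
\]

It remains to check that $|E_I|\le\|\chi_{E_I}\|_X\|\chi_{E_I}\|_{X'}\le2^{c_X}|E_I|$. The first inequality is H\"older's. For the second, note that $E_I$ is a subgroup of $Q$ under digitwise addition modulo $2$. Translations in this group, extended by the identity outside $Q$, permute the dyadic cubes of every size. Averaging $|f|\chi_{E_I}$ over the translations by elements of $E_I$, and using \eqref{type} with $b=2$, we get
\[
\frac{\|\chi_{E_I}\|_X}{|E_I|}\int_{E_I}|f|\le2^{c_X}\|f\|_X.\qedhere
\]
\end{proof}

\section{Pitt's inequalities between two Morrey spaces}\label{secpitt}

\begin{theorem}\label{thmpitt}
Let $1\le p<\infty$, $0<q<\infty$, $0<\lambda\le\frac np$, $0<\nu<\frac nq$, and $\gamma,\delta\in\R$. Then \eqref{pitt} holds if and only if \eqref{pittcond} is satisfied.
\end{theorem}

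For $n=1$, the argument in \cite[Appendix A.2]{DNT} excludes \eqref{pitt} when $0<\lambda,\gamma\le\frac1p$ and $p\ge4$. Theorem~\ref{thmpitt}, with $q=2$ and $\lambda$ small, shows that such inequalities do exist for every $p<4$.

\begin{proof}
Put $\kappa=\max\{\frac{\lambda p}s,\lambda+\frac ns-\frac np\}$ and $\theta=\frac n{p'}+\lambda-\gamma$. The equality in \eqref{pittcond} reads $\theta=\frac nq-\nu-\delta$.

We begin with sufficiency. Lemma~\ref{transfer} with $k=1$ and $r_0=\rho$, together with the Hausdorff--Young inequality on a finite group, gives the amalgam estimate (cf.\ \cite{Ho})
\begin{equation}\label{amalgam}
\Big(\frac1{|P|}\int_P|\widehat h|^{s'}\Big)^{1/s'}\lesssim\Big(\sum_{S\in\cD_\rho}\Big(\int_S|h|\Big)^s\Big)^{1/s},\qquad P\in\cD_{1/\rho},
\end{equation}
for $h$ of bounded support. Suppose that $\||x|^\gamma f\|_{M_p^\lambda}=1$, and let $f_j$ be the restriction of $f$ to $\{2^j\le|x|<2^{j+1}\}$. By H\"older's inequality, $\|\widehat{f_j}\|_{L_\infty}\lesssim2^{j\theta}$. We use this bound when $2^j\le\rho$.

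If $N=2^j/\rho>1$, the sequence $a_S=\int_S|f_j|$, $S\in\cD_\rho$, has $O(N^n)$ nonzero terms, and
\[
\|a\|_{\ell_\infty}\lesssim\rho^\theta N^{-\gamma},\qquad\|a\|_{\ell_p}\lesssim\rho^\theta N^{\lambda-\gamma}.
\]
Interpolating between these bounds if $p\le s$, and using H\"older's inequality if $p>s$, we get $\|a\|_{\ell_s}\lesssim\rho^\theta N^{\kappa-\gamma}$. Since $\theta>0$ and $\gamma>\kappa$, we can sum over $j$. The left-hand side of \eqref{amalgam} with $h=f$ is therefore $O(\rho^\theta)$. As $q\le s'$, it follows that
\[
\|\widehat f\|_{L_q(B_r(z))}\lesssim r^{n/q-\theta}=r^{\nu+\delta},\qquad z\in\R^n,\ r>0.
\]
If $|z|\ge2r$, then $|y|^{-\delta}\le r^{-\delta}$ on $B_r(z)$. Otherwise $B_r(z)\subset B_{3r}(0)$, and we sum over dyadic annuli, using $\nu>0$. In both cases $\||y|^{-\delta}\widehat f\|_{L_q(B_r(z))}\lesssim r^\nu$, which is \eqref{pitt}.

We turn to necessity. Dilations of a fixed bump function supported away from the origin give the equality in \eqref{pittcond}. Its modulations give $\delta\ge0$. Next, since $|x|^{\lambda-n/p}\in M_p^\lambda$, the right-hand side of \eqref{pitt} is bounded uniformly in $\varepsilon$ for $f=|x|^{\theta-n}\chi_{\{\varepsilon<|x|<1/6\}}$. As $|\widehat f|\ge\frac12\int f$ on $B_1(0)$, we must have $\theta>0$, that is, $\delta<\frac nq-\nu$.

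Suppose finally that $\gamma\le\kappa$. For $j\ge1$ let $Z_j=L_j\Z^n\cap[2^j,2^{j+1})^n$, where
\[
\begin{cases}
L_j=2^{\lfloor j(1-\lambda p/n)\rfloor},\quad a_j=2^{-j\gamma},&\text{if }\kappa=\lambda p/s,\\
L_j=1,\quad a_j=2^{j(\lambda-n/p-\gamma)},&\text{otherwise}.
\end{cases}
\]
In both cases $a_j(\#Z_j)^{1/s}\asymp2^{j(\kappa-\gamma)}\ge1$. For signs $\varepsilon_z$, set
\[
f=\sum_{j=1}^Jf_j,\qquad f_j=a_j\sum_{z\in Z_j}\varepsilon_z\chi_{z+[0,1)^n}.
\]
Counting lattice points gives $\int_B(|x|^\gamma|f_j|)^p\lesssim\min\{r,2^j\}^{\lambda p}$ for every ball $B$ of radius $r$. Such a ball meets the support of $f_j$ for only boundedly many $j$ with $2^j>r$. Since $\lambda>0$, we get $\||x|^\gamma f\|_{M_p^\lambda}\lesssim1$, uniformly in $J$ and in the signs.

On $\Omega=[0,\frac12]^n$, both $|y|^{-\delta}$ and $|\widehat\chi_{[0,1)^n}|$ are bounded below. If $q\le2$, take all the signs independent and random. Khintchine's inequality gives
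\[
\mathbb E\int_\Omega|\widehat f|^q\gtrsim\Big(\sum_{j=1}^Ja_j^2\,\#Z_j\Big)^{q/2}\gtrsim J^{q/2}.
\]
If $q>2$, take one independent random sign for each $Z_j$. The lower $L_q$ bound for the Dirichlet kernel then gives
\[
\mathbb E\int_\Omega|\widehat f|^q\ge\sum_{j=1}^J\int_\Omega|\widehat{f_j}|^q\gtrsim\sum_{j=1}^Ja_j^q(\#Z_j)^{q-1}\gtrsim J.
\]
In either case \eqref{pitt} fails as $J\to\infty$.
\end{proof}

\appendix
\section{The case $p=q$}\label{diag}

For $k=1$, Theorem~\ref{main} remains true when $p=q$, by the classical theorem. With two levels it does not. The same happens for the two-dimensional Hardy operator \cite{Sa,SU}, on which the following example is modeled.

\begin{proposition}
Let $1<p=q<\infty$ and $\cR=(0,1,\infty)$. Then $C(u,v)/A_\cR(u,v)$ can be arbitrarily large.
\end{proposition}

\begin{proof}
Let $M=2^m$ and $R=2^M$. We use the notation of Section~\ref{tools} for the chain $(1/R,1,R)$. Take subgroups $U_1\subset\dots\subset U_M$ of $(\Z/R\Z)^n$ with $\#U_i=2^i$. For $1\le i\le M$ and for each dyadic block $I=\{i_1,\dots,i_2\}$ of $\{1,\dots,M\}$, put
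\[
E_i=\{x\in Q:x_1\in U_i,\ x_2\in U_i^\perp\},\qquad F_I=\{y\in P:y_1\in U_{i_2}^\perp,\ y_2\in U_{i_1}\}.
\]
Then $|E_i|=1$ and $\cW\chi_{E_i}\ge0$. Moreover, $\cW\chi_{E_i}=1$ on $F_I$ if $i\in I$. Define the weights, and with them $\sigma$ and $\omega$, by
\[
v^{-p'}=\sum_i\chi_{E_i},\qquad u^p=\sum_I(\#I)^{1-p}\frac{\chi_{F_I}}{|F_I|}.
\]
For $f=v^{-p'}$ we have $\|vf\|_{L_p}^p=M$ and $\|u\cW f\|_{L_p}^p\ge\sum_I\#I=(m+1)M$. By Lemma~\ref{transfer}, $C(u,v)\gtrsim m^{1/p}$.

Let $(E,F)$ be $\cR$-dual. Write $|E|_{0,1}=2^tR^{-n}$ and $|E|_{1,\infty}=2^{-s}R^n$ with $s,t\in\R$. Then $|F|_{1,\infty}\le2^{-t}R^n$ and $|F|_{0,1}\le2^sR^{-n}$. Comparing the numbers of unit cubes and the measures inside them, we find
\[
\sigma(E)\le\sum_i2^{-(i-t)_+-(s-i)_+},\qquad\omega(F)\le\sum_I(\#I)^{1-p}\,2^{-(t-i_2)_+-(i_1-s)_+}.
\]
Put $h=1+|t-s|$. If $t<s$, these sums are $O(h2^{-h})$ and $O(h)$. If $t\ge s$, the first is $O(h)$. In the second, $(t-i_2)_++(i_1-s)_+$ is at least $\dist(s,[i_1,i_2])$ and at least $h-\#I$. Hence
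\[
\omega(F)\lesssim\sum_{l\ge0}2^{l(1-p)}2^{-(h-2^l)_+/2}\lesssim h^{1-p}.
\]
In both cases $\sigma(E)^{1/p'}\omega(F)^{1/p}\lesssim1$. So $A_\cR(u,v)\lesssim1$ uniformly in $m$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AH} N. E. Aguilera and E. O. Harboure, \emph{On the search for weighted norm inequalities for the Fourier transform}, Pacific J. Math. \textbf{104} (1983), 1--14.

\bibitem{BF} V. Badalucco and L. Franchi, \emph{Fractal uncertainty principle over $\mathbb Q_p$}, arXiv:2607.11534.

\bibitem{BP} A. Benedek and R. Panzone, \emph{The spaces $L^P$, with mixed norm}, Duke Math. J. \textbf{28} (1961), 301--324.

\bibitem{BH} J. J. Benedetto and H. P. Heinig, \emph{Weighted Fourier inequalities: new proofs and generalizations}, J. Fourier Anal. Appl. \textbf{9} (2003), 1--37.

\bibitem{BL} J. Bergh and J. L\"ofstr\"om, \emph{Interpolation Spaces. An Introduction}, Springer, 1976.

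\bibitem{Be} R. Berndt, \emph{The weighted Fourier inequality, polarity, and reverse H\"older inequality}, arXiv:1607.06870.

\bibitem{CK} M. Christ and A. Kiselev, \emph{Maximal functions associated to filtrations}, J. Funct. Anal. \textbf{179} (2001), 409--425.

\bibitem{CT} J. W. Cooley and J. W. Tukey, \emph{An algorithm for the machine calculation of complex Fourier series}, Math. Comp. \textbf{19} (1965), 297--301.

\bibitem{DNT} A. Debernardi Pinos, E. Nursultanov, and S. Tikhonov, \emph{Fourier inequalities in Morrey and Campanato spaces}, arXiv:2309.12993.

\bibitem{DGT} L. De Carli, D. Gorbachev, and S. Tikhonov, \emph{Pitt inequalities and restriction theorems for the Fourier transform}, Rev. Mat. Iberoam. \textbf{33} (2017), 789--808.

\bibitem{DJ1} S. Dyatlov and L. Jin, \emph{Resonances for open quantum maps and a fractal uncertainty principle}, Comm. Math. Phys. \textbf{354} (2017), 269--316.

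\bibitem{DJ2} S. Dyatlov and L. Jin, \emph{Dolgopyat's method and the fractal uncertainty principle}, Anal. PDE \textbf{11} (2018), 1457--1485.

\bibitem{He} H. P. Heinig, \emph{Weighted norm inequalities for classes of operators}, Indiana Univ. Math. J. \textbf{33} (1984), 573--582.

\bibitem{Ho} F. Holland, \emph{Harmonic analysis on amalgams of $L^p$ and $\ell^q$}, J. London Math. Soc. (2) \textbf{10} (1975), 295--305.

\bibitem{JT} M. Jodeit and A. Torchinsky, \emph{Inequalities for Fourier transforms}, Studia Math. \textbf{37} (1971), 245--276.

\bibitem{JS} W. B. Jurkat and G. Sampson, \emph{On rearrangement and weight inequalities for the Fourier transform}, Indiana Univ. Math. J. \textbf{33} (1984), 257--270.

\bibitem{KS} T. Keleti and P. Shmerkin, \emph{New bounds on the dimensions of planar distance sets}, Geom. Funct. Anal. \textbf{29} (2019), 1886--1948.

\bibitem{LT} J. Lindenstrauss and L. Tzafriri, \emph{Classical Banach Spaces II}, Springer, 1979.

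\bibitem{Mu} B. Muckenhoupt, \emph{A note on two weight function conditions for a Fourier transform norm inequality}, Proc. Amer. Math. Soc. \textbf{88} (1983), 97--100.

\bibitem{NT} E. Nursultanov and S. Tikhonov, \emph{Weighted Fourier inequalities in Lebesgue and Lorentz spaces}, J. Fourier Anal. Appl. \textbf{26} (2020), Paper No. 57.

\bibitem{ST} M. Saucedo and S. Tikhonov, \emph{The Fourier transform is an extremizer of a class of bounded operators}, arXiv:2501.17505.

\bibitem{Sa} E. Sawyer, \emph{Weighted inequalities for the two-dimensional Hardy operator}, Studia Math. \textbf{82} (1985), 1--16.

\bibitem{SU} V. D. Stepanov and E. P. Ushakova, \emph{On weighted Hardy inequality with two-dimensional rectangular operator -- extension of the E. Sawyer theorem}, Math. Inequal. Appl. \textbf{24} (2021), 617--634.

\end{thebibliography}

\end{document}
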